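\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Wild Galois representations of curves]{The wild Galois representations that come from curves}
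\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inertia group of a $p$-adic field acts on the $\ell$-adic Tate module of a curve symplectically and with rational traces. We prove a converse for every $p$. Up to adding copies of the regular representation, every finite representation of inertia with these two properties is the Tate module of a curve. For wild inertia nothing has to be added, provided a tame extension of the base field is allowed. We also show that this extension cannot always be avoided.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a curve over a field $K$; curves are smooth, projective and geometrically connected unless we say otherwise. The absolute Galois group of $K$ acts on the torsion points of the Jacobian of $X$, and so on its $\ell$-adic Tate module. We fix an embedding $\Q_\ell\to\C$, and for an abelian variety $A/K$ we put
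\[
V(A)=\Big(\varprojlim_n A[\ell^n]\Big)\otimes_{\Z_\ell}\C,\qquad V(X)=V(\Jac X).
\]
The dimension of $V(X)$ is twice the genus of $X$.

We are concerned with the action of inertia. From now on $K$ is therefore the maximal unramified extension of a finite extension $K_0$ of $\Q_p$, and $\ell\ne p$. A curve over $K$ descends to a finite unramified extension of $K_0$. We write $v$ for the valuation with $v(K^\times)=\Z$, $\pi$ for a uniformiser, $k=\overline\F_p$ for the residue field, $I_K=\Gal(\overline K/K)$, and $P_K$ for the wild inertia subgroup.

For any abelian variety $A/K$, the group $P_K$ acts on $V(A)$ through a finite quotient. So does $I_K$ if $A$ has potentially good reduction. The traces of elements of $I_K$ are integers independent of $\ell$ (\cite[Theorem 2]{ST}, \cite[IX, 4.3]{SGA7}), and a polarisation gives an invariant symplectic form. Accordingly, we call a continuous complex representation with finite image \emph{admissible} if its character takes values in $\Q$ and it preserves a non-degenerate alternating form. The question studied here is which admissible representations come from curves.

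For elliptic curves, Kraus \cite{Kraus} determined the image of inertia, Coppola \cite{Cop} described the representation when $p=3$ and this image is non-abelian, and the inertial types over $\Q_p$ are listed in \cite{DFV}. For hyperelliptic curves and odd $p$, the inertia action can be read off from the equation \cite{DDMM}; see also \cite{Cop2}. In higher dimension, the inverse problem has mostly been studied for coarser invariants: the image of inertia as an abstract group \cite{SZ,CM,Philip}, or the dimension of an absolutely irreducible Tate module \cite{Kon}. We prescribe the representation itself, including the field that it cuts out. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $L/K$ be a finite Galois extension with group $G$ and wild inertia subgroup $P$. There is a constant $c$, depending only on $L/K$, with the following property. Let $V$ be an admissible representation of $G$, and let $\mu\ge0$ satisfy $|\tr(g\,|\,V)|\le\mu$ for all $g\in G\setminus P$. If every irreducible representation of $P$ occurs in $V|_P$ at least $c(1+\mu)$ times, then
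\[
V\cong V(X)
\]
as representations of $I_K$, for some curve $X/K$. If $G=P$, one can take $c=0$.

In particular, a representation $V$ of $G$ is admissible if and only if $V\oplus\C[G]^{\oplus 2n}$ is the Tate module of a curve over $K$ for all large $n$.
\end{theorem}

There is no hypothesis on $p$, on $G$, or on the ramification breaks of $L/K$. For wild inertia we can say more.

\begin{theorem}\label{wildthm}
\begin{enumerate}
\item[(i)] A representation of $P_K$ is isomorphic to $V(X)|_{P_K}$, for a curve $X$ over some finite tame extension of $K$, if and only if it is admissible.
\item[(ii)] Let $L/K$, $G$ and $P$ be as above. There is an integer $n_0$ with the following property. Let $W$ be an admissible representation of $P$ with $G$-invariant character, in which each irreducible constituent has multiplicity at least $n_0$. Then $W\cong V(X)|_{P_K}$ for a curve $X$ over $K$ itself.
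\item[(iii)] For every $K$ and every $N$ there is an abelian variety $A/K$ such that, for $1\le n\le N$, no curve $X/K$ satisfies $V(X)|_{P_K}\cong V(A^n)|_{P_K}$.
\end{enumerate}
\end{theorem}

By (i), after a tame extension wild inertia cannot distinguish an abelian variety from a Jacobian of the same dimension. By (ii), the same holds over $K$ for all sufficiently large powers of the abelian variety. By (iii), no single exponent works for all abelian varieties, and some largeness hypothesis is needed in Theorem \ref{mainthm}. We do not obtain the complete list of representations over a fixed $K$: the range of small multiplicities remains open (see Remark \ref{open}).

Section \ref{preliminaries} collects the facts that we need about curves and characters. In Section \ref{setup} we realise a short list of representations by explicit curves. Section \ref{hyper} treats hyperelementary groups, and Section \ref{general} completes the proof of Theorem \ref{mainthm}. Theorem \ref{wildthm} is proved in Sections \ref{wild} and \ref{obstruction}.

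\section{Preliminaries}\label{preliminaries}

A finite extension of $K$ is again a field of the same kind, and it is totally ramified over $K$. Every finite Galois group over $K$ has the form $P\rtimes C$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. For $p\nmid m$, the only extension of degree $m$ is $K(\pi^{1/m})$. The Brauer group of $K$ vanishes, and $I_K$ has cohomological dimension at most $1$ \cite[II \S3.3]{Serre}.

If a finite group $H$ acts on a curve $Y$ over $k$, then $V(Y)$ has rational character and $\dim V(Y)^H=2g(Y/H)$. Inertia actions are reduced to this situation by the next result; see \cite{DDM}.

\begin{theorem}\label{reduction}
Suppose that $X/K$ has positive genus and becomes semistable over a finite Galois extension $L$. Then $\Gal(L/K)$ acts by $k$-automorphisms on the special fibre of the minimal regular model of $X_L$. The character of $V(X)$ equals that of
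\[
\bigoplus_Y V(Y)\ \oplus\ H_1(\Gamma,\C)^{\oplus2},
\]
where $Y$ runs over the normalised components of this fibre and $\Gamma$ is its dual graph.
\end{theorem}

We also use two standard facts about tame covers: Grothendieck's specialisation theorem \cite[XIII]{SGA1} and the equivariant Riemann--Hurwitz formula.

\begin{theorem}\label{tamecovers}
Let $p\nmid m$, and let $Y\to X$ be a $\mu_m$-cover of curves.
\begin{itemize}
\item Suppose that the cover is defined over $K$, that $X$ has potentially good reduction, and that the branch points have distinct reductions. Then $Y$ has potentially good reduction, and the cover reduces to a $\mu_m$-cover with the same ramification.
\item Suppose that the cover is defined over $k$. A non-trivial character $\eta$ of $\mu_m$ occurs in $V(Y)$ with multiplicity $2g(X)-2+s$, where $s$ is the number of branch points on whose inertia group $\eta$ is non-trivial.
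\end{itemize}
\end{theorem}

If $Y$ is given by $w^m=h$, then replacing $h$ by $\pi h$ twists $Y$ by the Kummer character $I_K\to\mu_m$ of $\pi$. This character generates the group of all continuous homomorphisms $I_K\to\mu_m$.

The next lemma is the compact type smoothing argument of \cite{Kon}, where the idea is attributed to an answer on MathOverflow. We give it in the form that we need.

\begin{lemma}\label{smoothing}
For $1\le i\le s$, let $K_i/K$ be a finite extension and let $X_i/K_i$ be a curve with a $K_i$-point. There is a curve $X/K$ with a $K$-point such that
\[
V(X)\cong\bigoplus_i\Ind_{I_{K_i}}^{I_K}V(X_i).
\]
\end{lemma}

\begin{proof}
We may omit the $X_i$ of genus $0$. Choose distinct closed points of $\PP^1_K$ with residue fields $K_i$, and glue the $K_i$-point of $X_i$ to the $i$-th of them. Mark three further $K$-points of $\PP^1$. The result is a stable $3$-pointed curve $X_0/K$ of compact type, with
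\[
\Pic^0(X_0)=\prod_i\Res_{K_i/K}\Jac X_i .
\]
The stack of stable pointed curves is smooth, and smooth curves are dense in it \cite{DM,Knudsen}. Hence $X_0$ is the fibre at a $K$-point $s_0$ of a family over a smooth variety $S$ whose general fibre is smooth. After shrinking $S$, all fibres have compact type, so the relative $\Pic^0$ is an abelian scheme.

These data descend to a finite extension $K_0'\subset K$ of $K_0$. By \cite[Theorem 5.1]{Kisin}, the $\ell$-adic Tate module of a fibre of an abelian scheme is locally constant on $S(K_0')$ as a Galois representation, since $\ell\ne p$. As $S$ is smooth, every $p$-adic neighbourhood of $s_0$ contains a point with smooth fibre. We take that fibre for $X$.
\end{proof}

We identify representations of finite groups with their characters, and write $\one$ and $\reg_G$ for the trivial and regular characters. For an irreducible character $\chi$, let $\Tr\chi$ be the sum of its distinct Galois conjugates. A representation with rational character is symplectic exactly when its orthogonal irreducible constituents have even multiplicity. So every admissible character is a sum of \emph{minimal} ones. These are $2\Tr\chi$ for orthogonal $\chi$, and $\Tr\chi$ for all other $\chi$.

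The following reduction step goes back to Witt and Roquette \cite{Roq}.

\begin{lemma}\label{clifford}
Let $V$ be a faithful representation of $G$ with rational character, and let $N$ be a non-cyclic abelian normal subgroup of $G$. For $B\le N$, let $V_B$ be the sum of the eigenspaces for the characters of $N$ with kernel $B$, and let $G_B$ be the normaliser of $B$. Then
\[
V=\bigoplus_{B\text{ up to conjugacy}}\Ind_{G_B}^GV_B .
\]
Each $V_B$ has rational character and dimension smaller than $\dim V$. It is admissible if $V$ is.
\end{lemma}

\begin{proof}
The space $V$ is the direct sum of the $V_B$, and $G$ permutes them. The projector onto $V_B$ lies in $\Q[N]$, so $V_B$ has rational character. A character and its inverse have the same kernel, so the $V_B$ are mutually orthogonal for any invariant bilinear form. Finally, if $V=V_B$ then $B=1$ by faithfulness, and $N$ would be cyclic.
\end{proof}

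\section{Curves over a $p$-adic field with prescribed inertia action}

\subsection{Setup}\label{setup}

Let $G=\Gal(L/K)=P\rtimes C$. Let $\cM(G)$ be the set of characters of $G$ whose inflation to $I_K$ is isomorphic to $V(X)$ for a curve $X/K$ with a $K$-point. Let $\cJ(G)$ be the group generated by $\cM(G)$, and let $\cA(G)$ be the group generated by all admissible characters. Thus
\[
\cM(G)\subseteq\cJ(G)\subseteq\cA(G).
\]
For a subquotient $H/N$ of $G$, this notation refers to the extension $L^N/L^H$. By Lemma \ref{smoothing}, $\cM(G)$ is closed under addition. Moreover, inflation followed by induction sends $\cM(H/N)$ into $\cM(G)$, and $\cJ(H/N)$ into $\cJ(G)$. We use these facts without further comment.

We need four families of curves. For $e$ dividing $|C|$, let $\Phi_e$ be the sum of the characters of $C$ of exact order $e$.

\begin{lemma}\label{elliptic}
If $\varepsilon$ is a character of $G$ of order at most $2$, then $2\varepsilon\in\cM(G)$. If $p=2$ and $G$ is $C_4$ or $Q_8$, then the faithful $2$-dimensional representation $\rho$ of determinant $1$ is $V(E)$ for an elliptic curve $E/K$.
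\end{lemma}

\begin{proof}
For the first claim, twist an elliptic curve with good reduction by $\varepsilon$.

For the second we use the familiar twist of the modular curve of level $3$. Embed $G$ in $\SL_2(\F_3)$. Since $\mu_3\subset K$, the resulting action of $I_K$ on $\F_3^2$ defines a twist of $X(3)$ over $K$. It has genus $0$, so it is isomorphic to $\PP^1_K$. A non-cuspidal point gives an elliptic curve $E$ with $K(E[3])=L$.

Wild inertia does not act on $E[3]$ through $\pm1$, so $E$ has potentially good reduction. By \cite[\S2, Corollary 3]{ST}, $I_K$ has the same kernel on $V(E)$ as on $E[3]$. Hence $V(E)=\rho$.
\end{proof}

In particular, $2\Ind_H^G\one\in\cM(G)$ for every subgroup $H$.

\begin{lemma}\label{tame}
Suppose that $G=C$ has order $m\ge3$. Then $\Phi_m\in\cJ(G)$. If $m$ is prime, then $\Phi_m\in\cM(G)$.
\end{lemma}

\begin{proof}
The curve $y^m=\pi^tx(x-1)$ has a $K$-point and potentially good reduction. Inertia acts on the reduction through a character $\kappa:I_K\to\mu_m$, and we choose $t$ so that $\kappa$ has order $m$. By Theorem \ref{tamecovers}, the character $\kappa^j$ occurs once in the Tate module if $m\nmid2j$, and does not occur otherwise. So the sum of the $\Phi_e$ with $e\mid m$ and $e\ge3$ lies in $\cM(G)$. The lemma follows by induction on $m$.
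\end{proof}

Next suppose that $P$ is cyclic and non-trivial. Let $C_0$ be the centraliser of $P$ in $C$, which is central in $G$, and put $d=[C:C_0]$. The irreducible characters of $G$ that are faithful on $P$ are
\begin{equation}\label{irreps}
\Ind_{P\times C_0}^G(\psi\eta),
\end{equation}
where $\psi$ is a faithful character of $P$ and $\eta$ is any character of $C_0$. Those for which $\eta$ has a given order $e$ form a single Galois orbit. We write $\theta_e$ for the sum of this orbit.

\begin{lemma}\label{orderp}
Suppose that $|P|=p$ and $|C_0|=e$. If $e>1$, then $\theta_e\in\cJ(G)$. If $e=1$ and $pd$ is odd, then $\theta_1\in\cM(G)$.
\end{lemma}

\begin{proof}
We extend the change of variables used in \cite{Cop,Cop2}. Let $\sigma$ generate $P$. Let $\alpha$ be a uniformiser of $L^C$, let $f$ be its minimal polynomial over $K$, and put $\delta=\sigma\alpha-\alpha$. As $\sigma$ is wild, $\sigma\delta/\delta$ reduces to $1$. Hence $(\sigma^i\alpha-\alpha)/\delta$ reduces to $i$.

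For $n\ge2$ prime to $p$ and $t\in\Z$, consider the curve
\[
X_{n,t}:\ y^n=\pi^tf(x),
\]
which has a $K$-point at infinity. Choose $\gamma$ with $\gamma^n=\pi^t\delta^p$. The substitution $x=\alpha+\delta x'$, $y=\gamma y'$ gives a model with good reduction
\[
\tilde X:\ y'^n=x'^p-x'.
\]
An element $g\in I_K$ acts on $\tilde X$ by the reduction of
\begin{equation}\label{action}
(x',y')\longmapsto\Big(\frac{g\delta}{\delta}\,x'+\frac{g\alpha-\alpha}{\delta},\ \frac{g\gamma}{\gamma}\,y'\Big).
\end{equation}
In particular, $P_K$ acts through $P$, by translations of $x'$.

The quotients of $\tilde X$ by $P$ and by $\mu_n$ are rational. By Theorem \ref{tamecovers}, each non-trivial character of $\mu_n$ has multiplicity $p-1$ in $V(\tilde X)$. Since the character of $V(\tilde X)$ is rational, it follows that
\begin{equation}\label{gauss}
V(\tilde X)=\bigoplus_{\psi\ne\one,\ \eta\ne\one}\psi\eta
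\qquad\text{as a representation of }P\times\mu_n.
\end{equation}

The splitting field of $f$ has degree $pd$, so $v(\delta^p)=b/d$ for some $b\in\Z$. The first coordinate of \eqref{action} permutes $\F_p$ in the same way as $g$ permutes the roots of $f$. Thus the reduction of $g\mapsto g\delta/\delta$ is a character of order $d$, which gives $\gcd(b,d)=1$. We also have
\[
v(\gamma)=\frac{dt+b}{dn}.
\]

If $e>1$, take $n=e$ and choose $t$ with $\gcd(dt+b,e)=1$. Then \eqref{action} factors through $G$, and $C_0$ acts through an isomorphism $C_0\to\mu_e$. By \eqref{irreps} and \eqref{gauss}, $V(X_{e,t})$ is the sum of the $\theta_{e'}$ with $e'\mid e$ and $e'>1$. Induction on $e$ gives $\theta_e\in\cJ(G)$.

If $e=1$ and $pd$ is odd, take $n=2$ and choose $t$ with $dt+b$ even. Then $v(\gamma)\in\frac1d\Z$. So \eqref{action} again factors through $G$, and $V(X_{2,t})=\theta_1$.
\end{proof}

\begin{eg}
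For $p=3$ and $d=e=2$ we have $G=C_3\rtimes C_4$. The curve $X_{2,t}$ is elliptic, and $\theta_2$ is the inertia representation studied in \cite{Cop}.
\end{eg}

\begin{lemma}\label{quaternion}
Suppose that $p=2$ and $G=Q_8\times C$, with $|C|=m\ge3$. Then $\rho\,\Phi_m\in\cJ(G)$.
\end{lemma}

\begin{proof}
Let $E$ be the curve given by Lemma \ref{elliptic} for the extension $L^C/K$. Its reduction $\tilde E$ over $L^C$ carries a faithful action of $Q_8$, so it is supersingular. The central element acts as $-1$, which fixes only the origin $O$. Hence $Q_8$ acts freely on $\tilde E\setminus\{O\}$.

Choose $T\in E(L^C)$ with non-zero reduction. Its eight conjugates and $O$ have distinct reductions. The sum of the conjugates reduces to a fixed point of $Q_8$, hence to $O$. The kernel of reduction is uniquely $m$-divisible, so this sum equals $mT'$ for some $T'\in E(K)$. There is therefore a function $h\in K(E)$ with divisor
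\[
\sum_{g\in Q_8}(gT)-8(O)-m\big((T')-(O)\big).
\]
The curve $Y:w^m=\pi^th$ is a $\mu_m$-cover of $E$. It is totally ramified over the nine points $gT$ and $O$, and unramified elsewhere. It has a $K$-point over $O$, and by Theorem \ref{tamecovers} it has potentially good reduction $\tilde Y$.

Inertia acts on $\tilde Y$ by automorphisms that lift elements of $Q_8$ and commute with $\mu_m$. All such automorphisms form a central extension of $Q_8$ by $\mu_m$. As $m$ is odd, this extension is $Q_8\times\mu_m$. We choose $t$ so that the second component $\kappa:I_K\to\mu_m$ of the action has order $m$. The action then factors through $G$, and
\[
V(Y)=\rho\oplus\bigoplus_{j=1}^{m-1}U_j\otimes\kappa^j
\]
for some representations $U_j$ of $Q_8$.

For $H\le Q_8$, the cover $\tilde Y/H\to\tilde E/H$ is totally ramified at $1+8/|H|$ points and unramified elsewhere. Hence
\[
\dim U_j^H=2g(\tilde E/H)-1+8/|H|.
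\]
All characters of $Q_8$ are rational, so these dimensions determine $U_j$. They give $U_j=\rho+\reg_{Q_8}-\one$.

For $e\mid m$ with $e>1$, both $\Phi_e$ and $\reg_{Q_8}\Phi_e=\Ind_C^G\Phi_e$ lie in $\cJ(G)$ by Lemma \ref{tame}. Therefore the sum of the $\rho\,\Phi_e$ over these $e$ lies in $\cJ(G)$. We conclude by induction on $m$.
\end{proof}

\subsection{The case $G$ is hyperelementary}\label{hyper}

A finite group is \emph{hyperelementary} if, for some prime $r$, it has a cyclic normal subgroup of order prime to $r$ and of $r$-power index. This class contains all $p$-groups, and it is closed under subgroups and quotients.

\begin{lemma}\label{hyperlemma}
Let $V$ be an admissible character of $G$. If $G$ is hyperelementary, then $V\in\cJ(G)$. If $G$ is a $p$-group, then $V\in\cM(G)$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, for all extensions $L/K$ at once. We may assume that $V$ is minimal, so that it equals $\Tr\chi$ or $2\Tr\chi$, and that $\chi$ is faithful. We are done if $V$ is induced from an admissible character of a proper subgroup. By Lemma \ref{clifford}, we may also assume that every abelian normal subgroup of $G$ is cyclic.

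If $r\ne p$, then $P$ is cyclic. If $r=p$, then $G=P\times C$, and every abelian normal subgroup of $P$ is cyclic. By \cite[Theorem 5.4.10]{Gor}, either $P$ is cyclic, or $p=2$ and $P$ is quaternion, semidihedral, or dihedral of order at least $16$.

\emph{Suppose that $P=1$.} If $|G|\le2$, then $V=2\chi$ and Lemma \ref{elliptic} applies. Otherwise Lemma \ref{tame} applies.

\emph{Suppose that $|P|=p$.} Then $\Tr\chi=\theta_e$ with $e=|C_0|$. Lemma \ref{orderp} applies unless $e=1$ and $pd$ is even. In that case $\chi$ is self-dual and occurs once in the real representation $\theta_1=\Ind_C^G\one-\one$, so it is orthogonal. Thus $V=2\Ind_C^G\one-2\cdot\one\in\cJ(G)$. If moreover $G$ is a $p$-group, then $G=C_2$, and $V\in\cM(G)$ by Lemma \ref{elliptic}.

\emph{Suppose that $P$ is cyclic of order greater than $p$.} Let $P_0\le P$ have order $p$ if $p$ is odd, and order $4$ if $p=2$. Put $H=P_0C$. The centraliser of $P_0$ in $C$ is again $C_0$. By \eqref{irreps}, $\chi|_H$ is irreducible, and it is self-dual exactly when $\chi$ is. So it is orthogonal exactly when $\chi$ is. Frobenius reciprocity gives
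\[
\Tr\chi=\Ind_H^G\Tr(\chi|_H).
\]
Hence $V$ is induced from an admissible character of $H$. This leaves only $p=2$ and $G=C_4\times C$. If $C=1$, we use Lemma \ref{elliptic}. Otherwise $V$ is induced from the admissible character $\varepsilon\,\Phi_{|C|}$ of $C_2\times C$, where $\varepsilon$ is the non-trivial character of $C_2$.

\emph{Suppose that $P$ is not cyclic.} The irreducible characters of $P$ that are non-trivial on its centre have degree $2$ and form one Galois orbit. If $\theta$ is their sum, then $\Tr\chi=\theta\,\Phi_{|C|}$.

If $P$ is dihedral, then $\theta$ is induced from a character $\varepsilon$ of order $2$ of a Klein four-subgroup. When $C=1$, the character $\chi$ is orthogonal and $V$ is induced from $2\varepsilon$. When $C\ne1$, $V$ is induced from $\varepsilon\,\Phi_{|C|}$. Both of these are admissible.

If $P$ is quaternion or semidihedral, then it contains $Q_8$, and $\theta=\Ind_{Q_8}^P\rho$. So $V$ is induced from the admissible character $\rho\,\Phi_{|C|}$ of $Q_8\times C$. This is covered by Lemma \ref{elliptic} if $C=1$, and by Lemma \ref{quaternion} otherwise.
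\end{proof}

\subsection{The general case}\label{general}

Put $R=2\,\reg_G$, which lies in $\cM(G)$.

\begin{lemma}\label{stable}
For every $\theta\in\cA(G)$ there is an $N\ge0$ such that $\theta+NR\in\cM(G)$.
\end{lemma}

\begin{proof}
By Solomon's induction theorem \cite[Theorem 8.10]{Isaacs}, we can write $\one=\sum a_H\Ind_H^G\one$, with $a_H\in\Z$ and $H$ hyperelementary. Then
\[
\theta=\sum a_H\Ind_H^G(\theta|_H),
\]
which lies in $\cJ(G)$ by Lemma \ref{hyperlemma}. It remains to show that for each $\varphi\in\cM(G)$ we have $NR-\varphi\in\cM(G)$ for some $N$.

If $D$ is a subquotient of $G$ of prime order, then $2(\reg_D-\one)\in\cM(D)$. This follows from Lemma \ref{elliptic} if $|D|=2$, and from Lemma \ref{tame} or \ref{orderp} if $|D|$ is odd. Every subgroup $H$ of $G$ is solvable, so it has a subnormal series $1=H_0\le\dots\le H_s=H$ with quotients of prime order. Therefore
\[
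R-2\Ind_H^G\one=\sum_{i=1}^s\Ind_{H_i}^G2\big(\reg_{H_i/H_{i-1}}-\one\big)\in\cM(G).
\]
By Artin's induction theorem, $n\varphi=\sum b_H\cdot2\Ind_H^G\one$ for some $n\ge1$ and $b_H\in\Z$. Let $N$ be the sum of the positive $b_H$. Then $NR-n\varphi\in\cM(G)$. Adding $(n-1)\varphi$ gives $NR-\varphi\in\cM(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The case $G=P$ is contained in Lemma \ref{hyperlemma}. In general, put $\mathcal B=\Ind_P^G\cA(P)$. This is a subgroup of $\cA(G)$ which contains $R$, and its elements vanish outside $P$. Conversely, if $\theta\in\cA(G)$ vanishes outside $P$, then $|C|\,\theta=\Ind_P^G(\theta|_P)\in\mathcal B$. So evaluation on $G\setminus P$ has finite kernel on the finitely generated group $\cA(G)/\mathcal B$.

Choose $e_1,\dots,e_s\in\cA(G)$ lifting all the torsion elements of this group, together with a basis of a free complement. There is then a constant $c_1$ such that every $V$ as in the theorem satisfies
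\[
V\equiv\sum a_ie_i\pmod{\mathcal B},\qquad a_i\in\Z,\qquad\sum|a_i|\le c_1(1+\mu).
\]
By Lemma \ref{stable} there is an $N$ with $NR\pm e_i\in\cM(G)$ for all $i$. Put
\[
\varphi=\sum_i\big(|a_i|NR+a_ie_i\big)\in\cM(G).
\]
Then $\dim\varphi\le c(1+\mu)$ for a constant $c$ independent of $V$, and $\beta=V-\varphi$ lies in $\mathcal B$. With this choice of $c$, the hypothesis on $V|_P$ shows that $\beta|_P$ has non-negative multiplicities.

Let $\Theta_j$ run over the minimal admissible characters of $P$, one from each $G$-orbit. We can write $\beta=\sum b_j\Ind_P^G\Theta_j$ with $b_j\in\Z$. The restrictions to $P$ of the different $\Ind_P^G\Theta_j$ have no constituent in common, so all $b_j\ge0$. By Lemma \ref{hyperlemma}, $\Theta_j\in\cM(P)$. Hence $\beta\in\cM(G)$, and so $V=\varphi+\beta\in\cM(G)$.

Finally, adding $\C[G]^{\oplus2n}$ changes neither admissibility nor the traces outside $P$. It increases every multiplicity in $V|_P$ by at least $2n$. This gives the last assertion.
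\end{proof}

\subsection{The case of wild inertia}\label{wild}

\begin{proof}[Proof of Theorem \ref{wildthm}(i)]
Necessity was recalled in the introduction. An admissible representation of $P_K$ factors through the wild inertia group $P$ of some finite Galois extension $L/K$. The field $L^P$ is tame over $K$, and we apply Lemma \ref{hyperlemma} to $L/L^P$.
\end{proof}

To remain over $K$ we need a decomposition that is compatible with tame inertia.

\begin{lemma}\label{coprime}
Let a cyclic group $C_1$ of order prime to $p$ act on a $p$-group $P$. Let $\chi\ne\one$ be an irreducible character of $P$ such that $\theta=\Tr\chi$ is $C_1$-invariant. Then there are $C_1$-stable subgroups $Q'\le Q\le P$ with $[Q:Q']=p$, and an integer $a\ge0$, such that
\[
\Ind_Q^P\big(\reg_{Q/Q'}-\one\big)=p^a\theta.
\]
\end{lemma}

\begin{proof}
We use induction on $|P|$, and may assume that $\theta$ is faithful.

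Suppose that $P$ has a non-cyclic abelian characteristic subgroup, and apply Lemma \ref{clifford} to it. The subgroups $B$ with $\theta_B\ne0$ form a single $P$-orbit with more than one element, and $C_1$ permutes them. By Glauberman's lemma \cite[Lemma 13.8]{Isaacs}, $C_1$ fixes one such $B$. Then $\theta=\Ind_{P_B}^P\theta_B$, where $\theta_B$ is rational and $C_1$-invariant. Since $\theta$ is the sum of a single Galois orbit of non-trivial characters, so is $\theta_B$. We apply the inductive hypothesis to $P_B$.

Otherwise, by a theorem of P.~Hall \cite[Theorem 5.4.9]{Gor}, $P$ is a central product of an extraspecial group and a cyclic, dihedral, semidihedral or quaternion group, where either factor may be absent. Let $Z$ be the central subgroup of order $p$. The irreducible characters of an extraspecial group that are non-trivial on $Z$ are determined by their central character. Those of the other factor form one Galois orbit. It follows that all irreducible characters of $P$ that are non-trivial on $Z$ are Galois conjugate. Thus $\Ind_Z^P(\reg_Z-\one)=\chi(1)\theta$, and we take $Q=Z$ and $Q'=1$.
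\end{proof}

\begin{proof}[Proof of Theorem \ref{wildthm}(ii)]
Say that a character of $P$ \emph{occurs} if it equals $V(X)|_{P_K}$ for a curve $X/K$ with a $K$-point. Such characters are closed under addition.

For an irreducible character $\chi$ of $P$, let $\Omega$ be the sum of the distinct $G$-conjugates of $\Tr\chi$. Put $\Theta=2\Omega$ if $\chi$ is orthogonal, and $\Theta=\Omega$ otherwise. There are finitely many such $\Theta$, and every $G$-invariant admissible character is a sum of them. It is enough to show that $n\Theta$ occurs for all large $n$. This is clear for $\chi=\one$, so assume that $\chi\ne\one$.

By Lemma \ref{hyperlemma}, $\Ind_P^G\Theta\in\cM(G)$. Hence $|C|\,\Theta$ occurs.

Now let $C_1\le C$ be the stabiliser of $\Tr\chi$. Take $Q$, $Q'$ and $a$ from Lemma \ref{coprime}, and put $K_1=L^{QC_1}$. The extension $L^{Q'}/K_1$ has wild inertia group $Q/Q'$ of order $p$.

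If $p$ is odd, consider the curve $X_{2,0}/K_1$ attached to this extension in the proof of Lemma \ref{orderp}. By \eqref{gauss}, wild inertia acts on its Tate module by $\reg_{Q/Q'}-\one$. If $p=2$, a quadratic twist of an elliptic curve over $K_1$ gives twice this character. By Lemma \ref{smoothing} and Mackey's formula, $p^a\Omega$ occurs when $p$ is odd, and $2^{a+1}\Omega$ occurs when $p=2$.

A group of odd order has no non-trivial orthogonal irreducible character. So in both cases $p^b\Theta$ occurs for some $b\ge0$. Since $p^b$ and $|C|$ are coprime, $n\Theta$ occurs for all $n\ge p^b|C|$.
\end{proof}

\subsection{An obstruction over the base field}\label{obstruction}

For $j\ge1$, the integer $p^{2^j}+1$ has an odd prime factor, and $p$ has order $2^{j+1}$ modulo any such prime. Given $N\geq 1$, we can therefore choose distinct primes $m_1,m_2>4N+1$ such that $p$ has even order $2r_i$ modulo $m_i$. Then $m_i$ divides $p^{r_i}+1$.

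The norm one subgroup of $\F_{p^{2r_i}}^\times$ over $\F_{p^{r_i}}$ preserves a symplectic form on the $\F_p$-vector space $M_i=\F_{p^{2r_i}}$. When $p=2$ it also preserves a quadratic refinement of this form. So there is an extraspecial group $P_i$, with central quotient $M_i$, and an automorphism of $P_i$ of order $m_i$ which is trivial on the centre and irreducible on $M_i$.

Let $P$ be the central product of $P_1$ and $P_2$, with centre $Z$. Put
\[
C=C_{m_1}\times C_{m_2},\qquad G=P\rtimes C.
\]
Then $P/Z=M_1\oplus M_2$ is a sum of two non-isomorphic simple $\F_p[C]$-modules. Let $\chi$ be a faithful irreducible character of $P$; it has degree $p^{r_1+r_2}$. Put $\theta=\Tr\chi$.

\begin{lemma}\label{existence}
There are a Galois extension $L/K$ with group $G$ and an abelian variety $A/K$ with $V(A)|_{P_K}=4\theta$.
\end{lemma}

\begin{proof}
Identify $C$ with $\Gal(K(\pi^{1/m_1m_2})/K)$. The modules $M_i$ descend to a finite unramified extension $K_0'$ of $K_0$. The local Euler characteristic formula \cite[II \S5.7]{Serre} gives $H^1(K_0',M_i)\ne0$. Since $M_i^{I_K}=0$, this group injects into $H^1(I_K,M_i)$.

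A pair of non-zero classes defines a homomorphism $I_K\to(M_1\oplus M_2)\rtimes C$. It is surjective, because the $M_i$ are simple and non-isomorphic and $H^1(C,M_i)=0$. It lifts to $G$, because $H^2(I_K,Z)=0$. The lift is surjective, because $Z$ is the Frattini subgroup of $P$. This gives $L$.

The character $\chi$ is $G$-invariant. It has a canonical extension $\tilde\chi$ to $G$, with the same field of values \cite[Corollary 6.28]{Isaacs}. The Schur index of $\chi$ over $\Q$ divides $2$ \cite{Roq}. So does that of $\tilde\chi$, which occurs once in $\Ind_P^G\chi$. Hence $2\Tr\tilde\chi$ is the character of a $\Z[G]$-lattice $\Lambda$. We take $A=E\otimes_\Z\Lambda$, where $E/K$ is an elliptic curve with good reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wildthm}(iii)]
Take $L$ and $A$ from Lemma \ref{existence}. It suffices to show that if $V(X)|_{P_K}=n\theta$ with $n\ge1$, then $n\ge\min(m_1,m_2)-1$.

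By \cite[Theorem 2.4]{DM} and \cite[IX]{SGA7}, $X$ is semistable over any extension whose inertia group acts unipotently on $V(X)$. So $X$ becomes semistable over a tame extension $L'$ of $L$, which is Galois over $K$. The group $G'=\Gal(L'/K)$ has wild inertia subgroup $P$, and it acts on $P/Z$ through $C$. We apply Theorem \ref{reduction} to $L'$. Note that $\theta$ has no $Z$-invariants.

We first decompose the contribution of the dual graph $\Gamma$, which we subdivide barycentrically. Since $H_1(\Gamma,\C)^Z=0$, the quotient $\Gamma/Z$ is a tree, and $G'$ fixes one of its vertices, say $u_0$. The fibre of $\Gamma$ over $u_0$ is a single vertex. Otherwise $P$ would have a subgroup of index $p$ not containing $Z=[P,P]$.

Match each edge of the tree with its endpoint further from $u_0$. The fibre over the edge has at most $p$ elements, and it maps onto the fibre over that endpoint. The character of $H_1(\Gamma,\C)$ is the permutation character on edges, minus that on vertices, plus $\one$. It is therefore a sum of characters induced from rational representations of dimension at most $p-1$.

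It follows that the character of $V(X)$ has a non-zero summand $\Ind_H^{G'}U$, where $U$ has rational character and one of the following holds:
\begin{itemize}
\item[(a)] $\dim U\le p-1$;
\item[(b)] $U=V(Y)$ for a curve $Y/k$ on which $H$ acts.
\end{itemize}
This summand has no $Z$-invariants, so $Z\le H$ and $U^Z=0$. Put $Q=H\cap P$. By Mackey's formula, $\Ind_Q^PU$ is a multiple of $\theta$, and the restriction of the summand to $P$ is $[G':HP]\,\Ind_Q^PU$.

If $H$ does not map onto $C$, then some $m_i$ divides $[G':HP]$, and $n\ge m_i$. Suppose then that $H$ maps onto $C$. Then $Q/Z$ is a submodule of $M_1\oplus M_2$.

If $Q\ne P$, then $Q\le P_1$, say. Every irreducible character of $P_1$ that is non-trivial on $Z$ induces to $p^{r_2}$ times a conjugate of $\chi$. Hence $n\ge p^{r_2}\ge m_2-1$.

It remains to exclude $Q=P$. In that case $U|_P$ is a non-zero multiple of $\theta$. So we are in case (b), and $P$ acts faithfully on $Y$. As $U^Z=0$, we have $Y/Z\cong\PP^1$, and $P/Z$ acts faithfully on it. A non-trivial finite $p$-subgroup of $\PGL_2(k)$ is conjugate to a group of translations, on which its normaliser acts by scalars. Thus $M_1\oplus M_2$ embeds in $k$, with $C$ acting through a single character $C\to k^\times$. This forces $M_1\cong M_2$, a contradiction.
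\end{proof}

\begin{remark}\label{open}
The last argument shows what a complete classification over $K$ would involve. If $P_1\rtimes C_{m_1}$ is used in place of $G$, the contradiction disappears, and the remaining candidate for the reduction is an Artin--Schreier cover of the line. One would have to decide, for every extension $L/K$ with this group, whether some curve over $K$ has such a reduction and cuts out $L$. Some extensions with extraspecial wild inertia are realised in this way in \cite{CM}. We do not know the answer for arbitrary $L$.
\end{remark}

\end{document}
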